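# The integral cohomology ring of an arrangement of subtori, and formality of non-compact abelian arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Concini and Procesi computed the complex cohomology groups of the complement of an arrangement of hypertori. For unimodular arrangements they also found the ring structure and proved formality. We give a canonical presentation of the integral cohomology ring for every arrangement of subtori, of arbitrary codimensions. In this generality only an associated graded ring was known over $\mathbb Z$. The presentation extends from $\mathbb C^*$ to every connected non-compact abelian Lie group $G$ of dimension at least two, and it lifts to a model of the de Rham algebra. We deduce that every divisorial arrangement over such a group has formal complement.

## 1. Introduction

### 1.1 Setting

Let $\Lambda$ be a lattice, let $G$ be a connected non-compact abelian Lie group of dimension $d+1\ge2$, and let $T=\operatorname{Hom}(\Lambda,G)$. The main case is $G=\mathbb C^*$. A *subtorus* is a set
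$$W=\{t\in T: t|_{\Lambda_W}=a\},$$
where $\Lambda_W$ is a direct summand of $\Lambda$ and $a\in\operatorname{Hom}(\Lambda_W,G)$. Its *codimension* is $\operatorname{cd}W=\operatorname{rank}\Lambda_W$.

An *arrangement* is a finite family $(A_i)_{i\in E}$ of proper subtori, with lattices $\Lambda_i$. Repetitions and inclusions are allowed. It is *divisorial* if all $A_i$ have codimension one. Its complement is $M=T\setminus\bigcup_i A_i$.

The *layers* are the connected components of intersections of the $A_i$, including $T$. They are subtori. For a layer $W$, put $E_W=\{i:A_i\supseteq W\}$. Cohomology has integer coefficients until Section 6.

### 1.2 Previous results

*Divisorial arrangements, $G=\mathbb C^*$.* De Concini and Procesi [DP, Theorems 4.2 and 5.2] gave a non-canonical decomposition of $H^*(M;\mathbb C)$ indexed by layers. They obtained the ring and formality in the unimodular case. Dupont [Du] proved formality without unimodularity. The integral ring was determined by Callegaro–Delucchi [CD] and by Callegaro–D'Adderio–Delucchi–Migliorini–Pagaria [CDDMP].

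*Divisorial arrangements, general $G$.* Liu–Tran–Yoshinaga [LTY] described the additive structure, and Bazzocchi–Pagaria–Pismataro [BPP] found the ring. For complex $G$, Bibby–Ramsey [BR] compared this ring with the Leray spectral sequence. Besides $\mathbb C^*$, formality was known for $G=\mathbb C^m$ [Br, FY] and for configuration spaces of $\mathbb R^b$ [Ko].

*Arbitrary codimensions.* For $G=\mathbb C$, the integral ring is due to Deligne–Goresky–MacPherson [DGM] and de Longueville–Schultz [dLS]. For $G=\mathbb C^*$, Moci–Pagaria [MP] computed the integral groups and the graded ring of the Leray filtration. Rational models built from wonderful compactifications appear in [MP] and [DG].

### 1.3 New results

Let $Y=\operatorname{Hom}(\Lambda,\mathbb R)$. To each layer $W$ we attach the complement of a **real** linear subspace arrangement, and its cohomology ring:
$$C_W=Y\setminus\bigcup_{i\in E_W}\Lambda_i^\perp,\qquad R_W=H^*(C_W).$$
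If $W\subseteq V$, then $C_W\subseteq C_V$. We write $y\mapsto y|_W$ for the restriction $R_V\to R_W$.

Let $J_W\subseteq\bigwedge^*\Lambda$ be the ideal generated by the top exterior power of $\Lambda_W$. If $W\subseteq V$, then $J_W\subseteq J_V$.

**Theorem A.** *For every arrangement of subtori in a complex torus there is a canonical graded isomorphism*
$$H^*(M;\mathbb Z)\;\cong\;\Big(\bigoplus_W J_W\otimes R_W\Big)\Big/\!\sim .$$
*Write $[\alpha,y]_W$ for the class of $\alpha\otimes y\in J_W\otimes R_W$. The subgroup of relations is generated by*
$$[\alpha,\,y|_W]_W=[\alpha,y]_V\qquad(W\subseteq V,\ \alpha\in J_W,\ y\in R_V).\tag{1}$$
*If $V\cap W$ has $m$ connected components, then*
$$[\alpha,y]_V\cdot[\beta,z]_W=(-1)^{|y||\beta|}\sum_{U\in\pi_0(V\cap W)}\Big[\frac{\alpha\wedge\beta}{m},\ y|_U\,z|_U\Big]_U .\tag{2}$$
*Here $(\alpha\wedge\beta)/m$ lies in $J_U$, and an empty sum is zero.*

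This is a finite description, using only the poset of layers and the lattices $\Lambda_W$. Indeed, bases of the $\Lambda_i$ define hyperplanes that cut $Y$ into relatively open faces. The space $C_W$ is homotopy equivalent to the order complex of the faces it contains, compatibly with inclusions.

In the divisorial case, $R_W$ is the ring of integer-valued functions on a set of chambers. The class of $\frac1{2\pi i}\,d\log(1-a\chi)$, for primitive $\chi$, is then $[\chi,\mathbf 1_{\chi>0}]$.

For general $G$, fix a splitting $G=G'\times\mathbb R$. For $\mathbb C^*$ we use polar coordinates. Then $T=X\times Y$ with $X=\operatorname{Hom}(\Lambda,G')$. Every subtorus splits accordingly: $W=X_W\times Y_W$ and $A_i=X_i\times Y_i$.

Write $H^*_Z(O)=H^*(O,O\setminus Z)$, and put
$$h_W=H^*_{X_W}(X)\cong H^{*-d\operatorname{cd}W}(W).$$
All maps that enlarge supports are denoted $\iota$. If $U$ is a component of $V\cap W$, then $X_U$ is a component of $X_V\cap X_W$. So for $\alpha\in h_V$ and $\beta\in h_W$, the product $\alpha\beta$ has a component $(\alpha\beta)_U\in h_U$.

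**Theorem B.** *Theorem A holds for every $G$, with $J_W$ replaced by $h_W$, the inclusion $J_W\subseteq J_V$ by $\iota$, and $(\alpha\wedge\beta)/m$ by $(\alpha\beta)_U$.*

For $I\subseteq E$ we use the notation
$$X_I=\bigcap_{i\in I}X_i,\qquad Y_I=\bigcap_{i\in I}Y_i,\qquad Y(I)=Y\setminus\bigcup_{i\in I}Y_i,\qquad M(I)=T\setminus\bigcup_{i\in I}A_i .$$
Let $\Omega^*$ denote smooth complex-valued forms. We abbreviate "commutative differential graded algebra" to cdga.

**Theorem C.** *For every $G$ and every arrangement, $\Omega^*(M)$ is quasi-isomorphic as a cdga to the bar construction*
$$\bigoplus_{k\ge0}\ \bigoplus_{I_0\subsetneq\dots\subsetneq I_k\subseteq E}\Big(H^*_{X_{I_k}}(X;\mathbb C)\otimes\Omega^*(Y(I_0))\Big)[k]$$
*defined in Section 6.1. If the arrangement is divisorial, then $M$ is formal over $\mathbb Q$.*

For example, all ordered configuration spaces of $(S^1)^a\times\mathbb R^b$ are formal when $b\ge1$ and $a+b\geq 2$. Neither "non-compact" nor "divisorial" can be dropped from the formality statement (Section 6.5).

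To our knowledge, the following are new: the integral ring of a non-divisorial arrangement in a complex torus, its extension to all $G$, the model in Theorem C, and formality for general $G$. Section 5 shows that the ring of Theorem A need not be isomorphic to the graded ring of [MP].

**Sources of ideas.** Pushing classes forward from a real arrangement is the method of [BPP] in the divisorial case. Section 3 uses the diagram method of Ziegler–Živaljević [ZZ]. Decomposing a complement in $X\times Y$ in terms of all subarrangements of the two factors appears, for configuration spaces, in Wiltshire-Gordon [WG]. Deducing formality in higher dimensions from a two-dimensional factor is in the spirit of Boavida de Brito–Horel [BH].

## 2. The classes and their relations

For $I\subseteq E$ put $h(I)=H^*_{X_I}(X)$ and $R(I)=H^*(Y(I))$. The set
$$N_I=X_I\times Y(I)=M(I)\cap(X_I\times Y)$$
is closed in $M(I)$. It is contained in the open subset $X\times Y(I)$ of $M(I)$. For $\alpha\in h(I)$ and $y\in R(I)$, define $[\alpha,y]_I$ as the image of $\alpha\times y$ under
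$$H^*_{N_I}(X\times Y(I))\cong H^*_{N_I}(M(I))\longrightarrow H^*(M(I))\longrightarrow H^*(M).$$
The first map is excision.

**Lemma 1.**

(a) *If $I\subseteq J$, $\alpha\in h(J)$ and $y\in R(I)$, then $[\alpha,y|_{Y(J)}]_J=[\iota\alpha,y]_I$.*

(b) *We have $[\alpha,y]_I\,[\beta,z]_J=(-1)^{|y||\beta|}[\alpha\beta,yz]_{I\cup J}$, where $y$ and $z$ are restricted to $Y(I\cup J)$.*

*Proof.* (a) The set $X_J\times Y(I)$ is closed in $M(I)$. By excision, $\alpha\times y$ defines a class on $M(I)$ supported on this set. Enlarging its support to $N_I$ gives the class defining $[\iota\alpha,y]_I$. Restricting it to $M(J)$, which meets the support in $N_J$, gives the class defining the left side. Both have the same image in $H^*(M)$.

(b) In $M(I\cup J)$, the product of the two defining classes is supported on $N_I\cap N_J=N_{I\cup J}$. By excision it can be computed in $X\times Y(I\cup J)$. There it is
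$$(\alpha\times y)(\beta\times z)=(-1)^{|y||\beta|}\,\alpha\beta\times yz.\qquad\square$$

Let $W$ be a layer. Then $X_W$ is a component of $X_{E_W}$, so $h_W$ is a direct summand of $h(E_W)$.

Also $Y_W=Y_{E_W}$, and translation by a point of $Y_W$ identifies $C_W$ with $Y(E_W)$. Since $Y_W$ is connected, the resulting identification $R_W=R(E_W)$ does not depend on the point. It commutes with restrictions, because a point of $Y_W$ also lies in $Y_V$ for every $V\supseteq W$. We set
$$[\alpha,y]_W=[\alpha,y]_{E_W}\in H^*(M).$$

**Lemma 2.** *Let $\alpha\in h_V$ and $\beta\in h_W$.*

(a) *If $\Lambda_V\cap\Lambda_W\ne0$, then $\alpha\beta=0$ in $H^*_{X_V\cap X_W}(X)$. This holds in particular when $V\cap W=\emptyset$.*

(b) *If $G=\mathbb C^*$, then $\iota:h_W\to H^*(X)=\bigwedge^*\Lambda$ is injective with image $J_W$. Under this identification, $(\alpha\beta)_U=(\alpha\wedge\beta)/m$.*

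*Proof.* (a) We may assume that $X_V$ meets $X_W$. Choose a primitive $\chi\in\Lambda_V\cap\Lambda_W$. The map $\chi:X\to G'$ takes one and the same value $g$ on $X_V$ and on $X_W$. Let $\tau$ be the pullback of a generator of $H^d(G',G'\setminus g)$. Then $\tau^2=0$, since $H^{2d}(G',G'\setminus g)=0$.

Extend $\chi$ to bases of $\Lambda_V$ and of $\Lambda_W$. This shows that the Thom classes of $X_V$ and $X_W$ both have $\tau$ as a factor, in cohomology with supports. So their product vanishes. These Thom classes generate $h_V$ and $h_W$ over $H^*(X)$, because $H^*(X)$ surjects onto $H^*(X_V)$ and $H^*(X_W)$. Hence $\alpha\beta=0$.

If $\Lambda_V\cap\Lambda_W=0$, every homomorphism $\Lambda_V\oplus\Lambda_W\to G$ extends to $\Lambda$, since $G$ is divisible. So in that case $V\cap W\ne\emptyset$.

(b) The first assertion is the Künneth formula for $X\cong(S^1)^{\operatorname{cd}W}\times X_W$.

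The group $\operatorname{Hom}(\Lambda/(\Lambda_V+\Lambda_W),S^1)$ acts on $X$ by translations, and it is transitive on $X_V\cap X_W$. It lies in the stabilizers of $X_V$ and of $X_W$, which are connected groups. So it fixes $\alpha$, $\beta$ and $\alpha\beta$. It also acts trivially on $H^*(X)$. Therefore the $m$ components of $\alpha\beta$ have the same image in $H^*(X)$. These images add up to $\alpha\wedge\beta$. $\square$

Lemma 1(a) gives relation (1), in the form required by Theorem B.

For the product, Lemma 1(b) gives
$$[\alpha,y]_V[\beta,z]_W=(-1)^{|y||\beta|}[\alpha\beta,yz]_{E_V\cup E_W}.$$
If $V\cap W=\emptyset$, this vanishes by Lemma 2(a). Otherwise $\alpha\beta=\sum_U(\alpha\beta)_U$. Applying Lemma 1(a) to each inclusion $E_V\cup E_W\subseteq E_U$ gives the product formula of Theorem B.

By Lemma 2(b), Theorem A is a special case of Theorem B. It remains to show that our classes span $H^*(M)$ and satisfy no further additive relations.

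## 3. Real arrangements

We need the Goresky–MacPherson formula [GM] with a compatibility property, so we include a proof.

Let $S\subseteq E$. A *flat of $S$* is a nonempty intersection $Y_I$ with $I\subseteq S$, including $Y$ itself. For a flat $F$ put $S_F=\{i\in S:Y_i\supseteq F\}$. The flats of $S_F$ are exactly the flats of $S$ containing $F$.

For $F\ne Y$, let $\Delta_S(F)$ be the order complex of the flats strictly between $F$ and $Y$. Define a graded group by
$$\Gamma_S(F)^q=\widetilde H_{\operatorname{codim}F-q-2}(\Delta_S(F)),$$
with the convention $\widetilde H_{-1}(\emptyset)=\mathbb Z$. Put $\Gamma_S(Y)=\mathbb Z$ in degree zero.

**Lemma 3.** *There are isomorphisms $\theta_S:R(S)\to\bigoplus_F\Gamma_S(F)$ with the following property. For every flat $F$ of $S$, the restriction $R(S_F)\to R(S)$ corresponds to the inclusion of the summands indexed by flats containing $F$.*

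*Proof.* Triangulate the sphere $Y^+=Y\cup\{\infty\}$ so that $\infty$ is a vertex and $F^+=F\cup\{\infty\}$ is a subcomplex for every flat $F$ of $E$. In each $F^+$ choose an oriented simplex of top dimension, different from $\infty$. Taking the coefficient of this simplex is a quasi-isomorphism $\epsilon_F$ from $C_*(F^+,\infty)$ to $\mathbb Z$ placed in degree $\dim F$. For dimension reasons, $\epsilon_F$ vanishes on the chains of every smaller flat.

Consider the total complex
$$\mathcal C_S=\bigoplus_{k\geq 0}\ \bigoplus_{Y=F_0\supsetneq\dots\supsetneq F_k}C_{*-k}(F_k^+,\infty),$$
where the $F_j$ are flats of $S$. Its differential combines the simplicial boundary with the alternating sum of the deletions of $F_1,\dots,F_k$. Deleting $F_k$ uses the inclusion $F_k^+\subset F_{k-1}^+$.

Let $B=\{\infty\}\cup\bigcup_{i\in S}Y_i$. We claim that projection to the part $k=0$ gives a quasi-isomorphism $\mathcal C_S\to C_*(Y^+,B)$. Filter by the dimension of simplices. A simplex $\sigma\ne\infty$ contributes the augmented chain complex of the poset of proper flats $F$ with $\sigma\subseteq F^+$. If $\sigma\not\subseteq B$, this poset is empty and the contribution is one copy of $\mathbb Z$. Otherwise the poset has a smallest element and the contribution is acyclic. This proves the claim. By duality, $H_{\dim Y-q}(\mathcal C_S)\cong H^q(Y(S))$.

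Now apply $\epsilon_{F_k}$ to each summand. Filtering by $k$ shows that this is a quasi-isomorphism onto a complex of flags in which the deletion of $F_k$ acts as zero. That complex splits according to $F=F_k$, and the summand of $F$ computes $\Gamma_S(F)$. This defines $\theta_S$.

The inclusion $\mathcal C_{S_F}\subseteq\mathcal C_S$ induces the restriction map in cohomology, and it commutes with the maps $\epsilon$. This gives the compatibility. $\square$

For a layer $W$ define
$$K_W=\theta_{E_W}^{-1}\big(\Gamma_{E_W}(Y_W)\big)\subseteq R_W .$$
For $x\in X$ put $E_x=\{i:x\in X_i\}$. The fibre of $M\to X$ over $x$ is $Y(E_x)$.

**Lemma 4.** *For every $x\in X$ and every layer $W$, restriction gives isomorphisms*
$$\bigoplus_{V:\ x\in X_V}K_V\xrightarrow{\ \sim\ }R(E_x),\qquad\qquad\bigoplus_{V\supseteq W}K_V\xrightarrow{\ \sim\ }R_W .$$

*Proof.* If $V,V'$ are subtori with $x\in X_V\cap X_{V'}$, then
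$$V\subseteq V'\iff Y_V\subseteq Y_{V'}.\tag{3}$$
Indeed, the right side forces $\Lambda_{V'}\subseteq\Lambda_V$, because $\Lambda_V$ is a direct summand. Since $X_V$ and $X_{V'}$ share a point, it follows that $X_V\subseteq X_{V'}$.

The map $V\mapsto Y_V$ sends layers with $x\in X_V$ to flats of $E_x$. It is surjective: a flat $Y_I$ comes from the component of $X_I\times Y_I$ containing $\{x\}\times Y_I$. By (3) it is an isomorphism of posets, and $(E_x)_{Y_V}=E_V$. Lemma 3 now gives the first isomorphism.

For the second, take $x\in X_W$ and keep only the flats containing $Y_W$. $\square$

## 4. Proof of Theorems A and B

**Proposition 5.** *The map $\bigoplus_W h_W\otimes K_W\to H^*(M)$ given by $\alpha\otimes y\mapsto[\alpha,y]_W$ is an isomorphism.*

*Proof.* We construct the dual map as a morphism of complexes of sheaves on $X$, and check it on stalks.

Let $p:T\to X$ be the projection. For a locally closed subset $N$, let $\mathbb Z_N$ be the constant sheaf on $N$ extended by zero. Put $N_W=X_W\times Y(E_W)$. Inside $M(E_W)$, the set $M$ is open and $N_W$ is closed. This gives morphisms
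$$\mathbb Z_M\to\mathbb Z_{M(E_W)}\to\mathbb Z_{N_W}.$$
Applying $Rp_!$, we obtain
$$Rp_!\mathbb Z_M\longrightarrow\mathbb Z_{X_W}\otimes R\Gamma_c(Y(E_W)).\tag{4}$$

Write $^\vee$ for the derived dual over $\mathbb Z$. The complex $R\Gamma_c(Y(E_W))^\vee$ computes the Borel–Moore homology of $Y(E_W)$, which is $R_W$ by Poincaré duality. Since $\mathbb Z$ is a principal ideal domain, there are a bounded complex $D_W$ of finitely generated free groups and a morphism
$$D_W\to R\Gamma_c(Y(E_W))^\vee$$
inducing the inclusion $K_W\subseteq R_W$ on homology. Compose (4) with the dual of this morphism and sum over $W$. The result is
$$\varphi:Rp_!\mathbb Z_M\longrightarrow\bigoplus_W\mathbb Z_{X_W}\otimes D_W^\vee .$$

By base change for $Rp_!$, the stalk of $\varphi$ at $x$ is the map
$$R\Gamma_c(Y(E_x))\longrightarrow\bigoplus_{W:\ x\in X_W}D_W^\vee$$
induced by the open inclusions $Y(E_x)\subseteq Y(E_W)$. Its dual induces the first isomorphism of Lemma 4. Both complexes have finitely generated total cohomology, so the stalk map is a quasi-isomorphism. Hence $\varphi$ is an isomorphism in the derived category.

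Apply $R\Gamma_c(X,-)$ and dualize. The groups $H^{BM}_*(X_W)$ are free, so the Künneth formula gives an isomorphism
$$\bigoplus_W H^{BM}_*(X_W)\otimes K_W\xrightarrow{\ \sim\ }H^{BM}_*(M).$$
On the summand of $W$, it is the cross product into $H_*^{BM}(N_W)$, followed by pushforward to $M(E_W)$ and restriction to $M$.

Finally, use the duality $H^q_Z(O)\cong H^{BM}_{\dim O-q}(Z)$ for a closed subset $Z$ of an oriented manifold $O$. It turns this map into $\alpha\otimes y\mapsto\pm[\alpha,y]_W$, with signs depending only on $W$ and the degrees. These signs do not affect bijectivity. $\square$

For $G=\mathbb C^*$, the groups in Proposition 5 are those found in [MP]. The proposition realizes them by classes whose products we know.

*End of the proof.* Let $\mathcal H$ be the quotient of $\bigoplus_W h_W\otimes R_W$ by the relations (1). By Section 2 we have maps
$$\bigoplus_W h_W\otimes K_W\longrightarrow\mathcal H\longrightarrow H^*(M).$$
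The first is surjective, by (1) and the second isomorphism of Lemma 4. The composite is bijective, by Proposition 5. So both maps are bijective.

The second map was defined without the choices of Section 3, so it is canonical. The product formula was proved in Section 2. $\square$

## 5. Comparison with the graded ring

Filter $H^*(M)$ by the spans of the classes $[\alpha,y]_W$ with $\operatorname{cd}W\le k$. The ring can differ from its associated graded ring only if some layer has codimension one in another.

**Corollary 6.** *Suppose that $\operatorname{cd}W\ge\operatorname{cd}V+2$ for all layers $W\subsetneq V$. Then there are canonical subgroups $L_W\subseteq R_W$ such that*
$$H^*(M)=\bigoplus_W h_W\otimes L_W .$$
*The product of the summands of $V$ and $W$ lies in the summands of the components of $V\cap W$. It vanishes unless $\Lambda_V\cap\Lambda_W=0$. In particular, $H^*(M)$ is isomorphic to its associated graded ring.*

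*Proof.* Fix a layer $U$. In this proof $V,V',V''$ are layers containing $U$. By Lemma 4 we may regard $R_V$ as a subring of $R_U$.

The linear arrangement $(\Lambda_i^\perp)_{i\in E_U}$ has flats $\Lambda_V^\perp$. The *stratum* of $V$ is $\Lambda_V^\perp$ minus all smaller flats. By hypothesis it is connected.

Let $B$ be a small ball centred in this stratum. Then $B\cap C_U=B\cap C_V$, and the inclusion of this set in $C_V$ is a homotopy equivalence. Restriction to $B\cap C_U$ therefore defines a ring retraction $e_V:R_U\to R_V\subseteq R_U$. By connectedness, $e_V$ does not depend on the centre of $B$.

Let $V''$ be the smallest layer containing $V$ and $V'$, so that $E_{V''}=E_V\cap E_{V'}$. Choosing the ball for $V''$ inside the ball for $V'$ shows that $e_{V''}e_{V'}=e_{V''}$. The strata of $V$ and $V''$ lie in the same stratum of the subarrangement $E_{V'}$. That stratum is connected, so $e_V$ and $e_{V''}$ agree on $R_{V'}$. Hence
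$$e_Ve_{V'}=e_{V''}.$$

Thus the $e_V$ are commuting idempotents, and $e_U=1$. On a nonzero common eigenspace, the last identity shows that the layers $V'$ with $e_{V'}=1$ are exactly those contained in one layer $V$. Therefore $R_U=\bigoplus_{V\supseteq U}L_V$, where
$$L_V=\{y\in R_V: e_{V'}y=0\text{ for all }V'\supsetneq V\}.$$
The group $L_V$ does not depend on $U$. Theorem B now gives the direct sum decomposition.

Suppose $U$ is a component of $V\cap W$. A layer $V'\supsetneq U$ cannot be contained in both $V$ and $W$. So the ring map $e_{V'}$ kills $L_VL_W$, which means $L_VL_W\subseteq L_U$. The product formula and Lemma 2(a) finish the proof. $\square$

**Example.** In $(\mathbb C^*)^3$, with coordinate characters $\chi_1,\chi_2,\chi_3$, take two hypertori and two curves:
$$A_1=\{t_1=1\},\quad A_2=\{t_2=1\},\quad A_3=\{(t,t,1)\},\quad A_4=\{(t,t^{-1},1)\}.$$
Let $b_j=\mathbf 1_{\chi_j>0}$ for $j=1,2$. Let $s$ and $s'$ generate $H^1(C_{A_3})$ and $H^1(C_{A_4})$. Put
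$$u_j=[\chi_j,b_j]_{A_j},\qquad v=[(\chi_1-\chi_2)\wedge\chi_3,\,s]_{A_3},\qquad v'=[(\chi_1+\chi_2)\wedge\chi_3,\,s']_{A_4}.$$

By Proposition 5, $H^*(M)$ is torsion-free and $H^1(M)$ has basis $\chi_1,\chi_2,\chi_3,u_1,u_2$. The group $H^3(M)$ is spanned by $v$, $v'$ and the classes coming from $T\setminus(A_1\cup A_2)$. The latter classes are killed by $H^1(M)$, since that space has no cohomology in degree four.

For the layer $o=(1,1,1)$, the space $C_o$ consists of four open wedges, each with a half-line removed. So $H^1(C_o)$ has basis $s,\,b_1s,\,s',\,b_1s'$, and
$$b_2s=b_1s,\qquad b_2s'=(1-b_1)s'.$$
By Theorem A, the classes $\chi_1v,\ u_1v,\ \chi_1v',\ u_1v'$ are part of a basis of $H^4(M)$, and
$$\chi_3v=\chi_3v'=0,\qquad\chi_2v=\chi_1v,\qquad\chi_2v'=-\chi_1v',$$
$$(u_1-u_2)v=0,\qquad(u_1-u_2)v'=\chi_1v'.$$
Modulo 2, the annihilator of $H^3$ in $H^1$ is therefore spanned by $\chi_1+\chi_2$ and $\chi_3$.

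Now pass to the associated graded ring, for either the codimension filtration or the Leray filtration used in [MP]. The right side of the last relation becomes zero. So modulo 2 the annihilator also contains $u_1+u_2$, and its dimension is at least three. Hence $H^*(M;\mathbb Z)$ is not isomorphic, as a graded ring, to either associated graded ring.

## 6. Proof of Theorem C

From now on coefficients are complex, and cdgas are $\mathbb Z$-graded.

The group $G'$ is a product of circles and lines. Each of these factors, together with the factor $\mathbb R$ of $G$, forms a copy of $\mathbb C^*$ or $\mathbb C$, where logarithmic forms are available. We use these forms to replace one factor of $G'$ by its cohomology while keeping the factor $\mathbb R$. The same factor $\mathbb R$ can then be used for the next factor of $G'$. This requires constructions that are natural in the subarrangement.

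### 6.1 Systems and the bar construction

A *system* on $E$ is a covariant functor from the poset of subsets of $E$ to cdgas. We write $F\simeq F'$ if two systems are joined by a zigzag of objectwise quasi-isomorphisms.

A *family* is a manifold $Z$ with closed subsets $(Z_i)_{i\in E}$. In all families below, the intersections and complements have finite-dimensional cohomology. Put
$$\Omega_Z(S)=\Omega^*\Big(Z\setminus\bigcup_{i\in S}Z_i\Big),\qquad h_Z(I)=H^*_{\bigcap_{i\in I}Z_i}(Z).$$
Then $\Omega_Z$ is a system. The functor $h_Z$ is contravariant and has products $h_Z(I)\otimes h_Z(J)\to h_Z(I\cup J)$. The product of two families $X$ and $Y$ on $E$ is the manifold $X\times Y$ with the subsets $X_i\times Y_i$.

For $h=h_X$, a system $F$, and $S\subseteq E$, consider the simplicial cdga
$$[k]\longmapsto\bigoplus_{I_0\subseteq\dots\subseteq I_k\subseteq E}h(I_k)\otimes F(I_0\cap S).$$
Faces delete a member of the chain, using the structure maps of $F$ and $h$ at the two ends. Degeneracies repeat a member. The summands of $(I_j)$ and $(I'_j)$ multiply into the summand of $(I_j\cup I'_j)$.

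Let $\mathfrak B(h,F)(S)$ be the normalized total complex, with the shuffle product. Then $\mathfrak B(h,F)$ is a system, and $\mathfrak B(h,-)$ preserves quasi-isomorphisms. The cdga in Theorem C is $\mathfrak B(h_X,\Omega_Y)(E)$.

Call a pair of families $(X,Y)$ **good** if
$$\Omega_{X\times Y}\simeq\mathfrak B(h_X,\Omega_Y).$$
We will show that the pair attached to any arrangement is good.

To check that a map is a quasi-isomorphism, we may forget products and let $F$ take values in complexes. For $J\subseteq E$, let $P_J(S)=\mathbb C$ if $J\subseteq S$, and $P_J(S)=0$ otherwise. The augmentation
$$\mathfrak B(h,P_J)\longrightarrow h(J)\otimes P_J\tag{5}$$
is a quasi-isomorphism. A contracting homotopy inserts $J$ at the start of each chain.

**Test principle.** *Consider a natural map between two exact functors of $F$, and suppose that the functors and the map commute with tensoring by a fixed complex. If the map is a quasi-isomorphism for every $P_J$, then it is one for every $F$.*

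To see this, let $\delta_J$ be $\mathbb C$ at $J$ and zero elsewhere. The kernel of $P_J\to\delta_J$ has a filtration with quotients $\delta_{J'}$ for $J'\supsetneq J$. Descending induction on $J$ proves the assertion for every $\delta_J$. A general $F$ has a finite filtration with quotients $F(J)\otimes\delta_J$.

### 6.2 Intersecting members of a family

Let $f:\widetilde E\to E$ be a surjection of finite sets. A family $\widetilde Z=(Z_e)_{e\in\widetilde E}$ gives a family $Z$ on $E$, in the same manifold, by $Z_i=\bigcap_{f(e)=i}Z_e$.

**Lemma 7.** *If $(\widetilde X,\widetilde Y)$ is good, then so is $(X,Y)$.*

*Proof.* We use the Thom–Whitney construction [NA], once for each index. For $Q\subseteq\widetilde E$, let $\Delta(Q)$ be the product, over $i\in f(Q)$, of the simplices with vertex sets $Q\cap f^{-1}(i)$. Let $\mathcal A(Q)$ be the cdga of polynomial forms on $\Delta(Q)$.

For a system $F$ on $\widetilde E$, define $(f_*F)(S)$ as the cdga of compatible collections
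$$\omega=(\omega_Q)_{f(Q)=S},\qquad\omega_Q\in\mathcal A(Q)\otimes F(Q).$$
Here compatibility means that for $Q\subseteq Q'$, the elements $\omega_Q$ and $\omega_{Q'}$ have the same image in $\mathcal A(Q)\otimes F(Q')$. For $S\subseteq S'$, the image of $\omega$ in $(f_*F)(S')$ has as its $Q'$-component the pullback of $\omega_{Q'\cap f^{-1}S}$ to $\Delta(Q')$, with coefficients mapped to $F(Q')$.

By the standard properties of this construction, $f_*$ is exact. Moreover, integration gives a quasi-isomorphism from $(f_*F)(S)$ to the iterated Čech complex
$$\bigoplus_{f(Q)=S}F(Q)[\,|S|-|Q|\,].\tag{6}$$
So $f_*$ preserves quasi-isomorphisms. Since $Z\setminus Z_i=\bigcup_{f(e)=i}(Z\setminus Z_e)$, Mayer–Vietoris shows that restriction $\Omega_Z\to f_*\Omega_{\widetilde Z}$ is a quasi-isomorphism.

Put $\tilde h=h_{\widetilde X}$ and $h=h_X$, so that $h(I)=\tilde h(f^{-1}I)$. Define
$$\Psi:\mathfrak B(h,f_*F)\longrightarrow f_*\mathfrak B(\tilde h,F)$$
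as follows. Take $\alpha\otimes\omega$ in the summand of a chain $(I_j)$. The $Q$-component of its image is $\alpha\otimes\omega_{Q\cap f^{-1}I_0}$, pulled back to $\Delta(Q)$ and placed in the summand of the chain $(f^{-1}I_j)$. With the usual Koszul signs, this respects faces, degeneracies, products and the maps in $S$. So $\Psi$ is a map of systems.

We check that $\Psi$ is a quasi-isomorphism by testing on $F=P_J$, for $J\subseteq\widetilde E$. Put $I=f(J)$ and $D=(f_*P_J)(I)$. The complex $(f_*P_J)(S)$ vanishes unless $S\supseteq I$. When $S\supseteq I$, it is the tensor product of $D$ with the polynomial forms on a product of simplices. Hence $D\otimes P_I\to f_*P_J$ is a quasi-isomorphism. Using (5), we identify $\Psi$, up to quasi-isomorphism, with
$$\iota\otimes1:\ \tilde h(f^{-1}I)\otimes D\otimes P_I\longrightarrow\tilde h(J)\otimes D\otimes P_I .$$
If $J=f^{-1}I$, this is the identity. Otherwise, the complex (6) computing $D$ has one basis element for each $Q$ with $J\subseteq Q\subseteq f^{-1}I$. It is the complex of a nontrivial Boolean interval, so it is acyclic, and both sides are acyclic. Thus $\Psi$ is always a quasi-isomorphism.

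We conclude that
$$\Omega_{X\times Y}\simeq f_*\Omega_{\widetilde X\times\widetilde Y}\simeq f_*\mathfrak B(\tilde h,\Omega_{\widetilde Y})\simeq\mathfrak B(h,f_*\Omega_{\widetilde Y})\simeq\mathfrak B(h,\Omega_Y).\qquad\square$$

### 6.3 Products

**Lemma 8.** *Let $X,Y,Z$ be families on $E$.*

(a) *If $(X,Y)$ is good, then so is $(X,Y\times Z)$.*

(b) *If $(X,Y)$ and $(Z,Y)$ are good, then so is $(X\times Z,Y)$.*

*Proof.* (a) Let $\widetilde E=E\sqcup E$. Define a family $\widetilde X$ in $X$ by taking $X_i$ on the first copy of $E$ and all of $X$ on the second. Define a family $\widetilde Y$ in $Y\times Z$ by taking $Y_i\times Z$ on the first copy and $Y\times Z_i$ on the second. Then $h_{\widetilde X}(I\sqcup I')=h_X(I)$.

Write $(F\boxtimes F')(S\sqcup S')=F(S)\otimes F'(S')$. The Künneth formula gives
$$\Omega_{\widetilde X\times\widetilde Y}\simeq\Omega_{X\times Y}\boxtimes\Omega_Z,\qquad\Omega_{\widetilde Y}\simeq\Omega_Y\boxtimes\Omega_Z .$$
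There is a map of systems
$$\mathfrak B(h_{\widetilde X},F\boxtimes F')\longrightarrow\mathfrak B(h_X,F)\boxtimes F'.$$
It forgets the chain $(I'_j)$ in the second copy of $E$ and applies $F'(I'_0\cap S')\to F'(S')$. By (5), it is a quasi-isomorphism for $F=P_J$ and $F'=P_{J'}$. The test principle, applied in each variable, shows that it is always one.

So $(\widetilde X,\widetilde Y)$ is good. Now apply Lemma 7 to the fold map $E\sqcup E\to E$.

(b) By (a) and the goodness of $(Z,Y)$,
$$\Omega_{X\times Z\times Y}\simeq\mathfrak B(h_X,\Omega_{Z\times Y})\simeq\mathfrak B\big(h_X,\mathfrak B(h_Z,\Omega_Y)\big).$$
For any $F$, the system $\mathfrak B(h_X,\mathfrak B(h_Z,F))$ is the normalized total complex of a bisimplicial cdga with summands
$$h_X(I_k)\otimes h_Z(I'_l)\otimes F(I_0\cap I'_0\cap S).$$
The Eilenberg–Zilber shuffle map is a multiplicative quasi-isomorphism from it to the normalized total complex $\mathfrak D(F)$ of the diagonal.

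Including the summands with equal chains $(I_j)=(I'_j)$ gives a map of systems
$$\mathfrak B(h_X\otimes h_Z,F)\to\mathfrak D(F).$$
For $F=P_J$, both sides augment compatibly and quasi-isomorphically to $h_X(J)\otimes h_Z(J)\otimes P_J$. So this map is a quasi-isomorphism for every $F$. Finally, $h_X\otimes h_Z\cong h_{X\times Z}$ by the Künneth formula. $\square$

### 6.4 Divisorial arrangements

We return to the families $X,Y$ attached to an arrangement. Let $\mathsf H$ be the system $S\mapsto H^*(M(S))$, with zero differential.

**Lemma 9.** *For a divisorial arrangement over any $G$, we have $\mathfrak B(h_X,\Omega_Y)\simeq\mathsf H$.*

*Proof.* Each $Y(I)$ is a disjoint union of convex sets. So $R(I)$ is the ring of locally constant functions on $Y(I)$, and $R\to\Omega_Y$ is a quasi-isomorphism of systems.

Define $\varepsilon:\mathfrak B(h_X,R)\to\mathsf H$ to be zero in positive simplicial degrees, and
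$$\varepsilon(\alpha\otimes y)=[\iota\alpha,y]_{I\cap S}\in H^*(M(S))\qquad\text{for }\alpha\in h_X(I),\ y\in R(I\cap S).$$
By Lemma 1, applied to each subarrangement, $\varepsilon$ is a map of systems. We show that it is a quasi-isomorphism.

Fix $S$. Let $W$ range over the layers of the subarrangement $S$, and put $S_W=\{i\in S:A_i\supseteq W\}$. Let $K_W\subseteq R(S_W)$ be the complexified subgroup of Section 3 for that subarrangement.

Let $\mathcal Z$ be the finite poset of components of the sets $X_I$, for $I\subseteq E$, ordered by inclusion. A covariant functor $g$ from $\mathcal Z$ to graded vector spaces gives a contravariant functor on subsets of $E$:
$$g(I)=\bigoplus_{Z\in\pi_0(X_I)}g(Z).$$
Using the one-term chains $I_0=S_W$, we get a chain map
$$\lambda_g:\bigoplus_W g(X_W)\otimes K_W\longrightarrow\mathfrak B(g,R)(S).$$

We claim that $\lambda_g$ is a quasi-isomorphism. Both sides are exact in $g$. Every $g$ has a finite resolution by sums of shifts of the functors $g_Z$, where $g_Z(Z')=\mathbb C$ if $Z'\supseteq Z$ and $g_Z(Z')=0$ otherwise. So it suffices to treat $g=g_Z$.

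Choose $x\in Z$ outside all members of $\mathcal Z$ that do not contain $Z$. Then $g_Z(I)=\mathbb C$ if $I\subseteq E_x$, and $g_Z(I)=0$ otherwise. Appending $E_x$ to each chain contracts $\mathfrak B(g_Z,R)(S)$ onto $R(E_x\cap S)$. Under this contraction, $\lambda_{g_Z}$ becomes
$$\bigoplus_{W:\ x\in X_W}K_W\to R(E_x\cap S).$$
This is an isomorphism by Lemma 4, which proves the claim.

Take $g(Z)=H^*_Z(X)$, so that $g(I)=h_X(I)$. Then $\varepsilon\lambda_g$ is the isomorphism of Proposition 5 for the subarrangement $S$. Hence $\varepsilon$ is a quasi-isomorphism. $\square$

**Lemma 10.** *For a divisorial arrangement with $G'=S^1$ or $G'=\mathbb R$, the pair $(X,Y)$ is good.*

*Proof.* Each $M(S)$ is the complement of hypertori in a complex torus, or of affine hyperplanes in a complex vector space. We use two known facts.

- For such a complement, $H^k(M(S))$ is pure of weight $2k$ [Du, §3]. It is therefore of Hodge type $(k,k)$.
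- On a smooth complex variety, consider the algebraic $k$-forms with logarithmic poles along the boundary of a smooth normal crossing compactification. They do not depend on the compactification, and they are preserved by products and pullbacks. They are closed, and they map isomorphically onto the step $F^kH^k$ of the Hodge filtration [De, §3.2].

So the logarithmic forms on the varieties $M(S)$ form a subsystem of $\Omega_{X\times Y}$, with zero differential, that maps isomorphically onto $\mathsf H$. Thus $\Omega_{X\times Y}\simeq\mathsf H$. Now apply Lemma 9. $\square$

### 6.5 Conclusion

*Proof of Theorem C.* First suppose that the arrangement is divisorial. Write $G'=G_1\times\dots\times G_d$, with each $G_j$ equal to $S^1$ or $\mathbb R$. The family $X$ is then a product $X^1\times\dots\times X^d$. Each pair $(X^j,Y)$ is good by Lemma 10. By Lemma 8(b) and induction, $(X,Y)$ is good.

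For a general arrangement, a basis of $\Lambda_i$ exhibits $A_i$ as an intersection of subtori of codimension one. Together these subtori form a divisorial arrangement, whose pair is good. By Lemma 7, $(X,Y)$ is good. Evaluating at $S=E$ gives the asserted model.

In the divisorial case, Lemma 9 now gives $\Omega^*(M)\simeq H^*(M;\mathbb C)$. The zigzag may involve negative degrees. However, a Sullivan minimal model of $\Omega^*(M)$ is also cofibrant among $\mathbb Z$-graded cdgas, so it maps quasi-isomorphically to $H^*(M;\mathbb C)$. Thus $M$ is formal over $\mathbb C$ in the usual sense.

The space $M$ is connected and has finite-dimensional cohomology. For such spaces, formality does not depend on the coefficient field of characteristic zero [HS, §6]. Hence $M$ is formal over $\mathbb Q$. $\square$

**Both hypotheses for formality are needed.** For the compact group $G=(S^1)^2$, the configuration space of three points is the complement of a divisorial arrangement, and it is not formal [Be].

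For higher codimension, take a coordinate subspace arrangement in $\mathbb C^n$ whose complement has a nontrivial triple Massey product [DS]. Translate it to the point $(1,\dots,1)$ and intersect it with $(\mathbb C^*)^n$. This gives an arrangement of subtori. Let $B$ be a small ball around $(1,\dots,1)$. The inclusions $B\subset(\mathbb C^*)^n\subset\mathbb C^n$ exhibit the subspace complement as a homotopy retract of $M$. So $M$ also has a nontrivial Massey product, and it is not formal.
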